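\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf Completeness of Lie reductions\\ for generic diffusion--reaction equations\\ with power nonlinearities\par}

{\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{144mm}{\small
The equations $u_t=(u^nu_x)_x\pm u^m$ are considered for $n>-1$, $n\ne0$, $m>1+|n|$ and $m\notin\QQ+\QQ n$.
It is proved that a local analytic solution which satisfies an algebraic differential equation in~$x$, of any order, is invariant under a Lie symmetry.
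The same holds for every solution that can be written, explicitly or implicitly, in terms of finitely many arbitrary analytic functions of one variable,
and for every solution of a differential constraint that can be written in such terms.
In this sense no reduction method adds a solution to those given by the classical Lie method.
The proof is based on the monodromy of solutions around their complex singularities.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this paper is the set of exact solutions of the diffusion--reaction equations
\begin{equation}\label{eq}
u_t=(u^nu_x)_x\pm u^m,
\end{equation}
where the real exponents satisfy
\begin{equation}\label{cond}
n>-1,\qquad n\ne0,\qquad m>1+|n|,\qquad m\notin\QQ+\QQ n .
\end{equation}
The exponent $n$ may be rational, and for each $n$ the last condition removes only countably many values of~$m$.
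Equations~\eqref{eq} describe slow or fast diffusion with a source or absorption. They are basic models in combustion theory and plasma physics~\cite{SGKM}.

Their Lie symmetries were found by Dorodnitsyn~\cite{Dor}.
Vaneeva, Johnpillai, Popovych and Sophocleous~\cite{VJPS} extended the classification to variable coefficients,
constructed similarity solutions and proposed a further study by non-Lie methods.
Under conditions~\eqref{cond} the maximal Lie invariance algebra is \cite[Table~1, Case~3]{VJPS}
\[
\mathfrak g=\langle\p_t,\ \p_x,\ 2(1-m)t\p_t+(1+n-m)x\p_x+2u\p_u\rangle .
\]

Many methods have been designed to go beyond Lie reduction. They include nonclassical symmetries~\cite{BC}, the direct method~\cite{CK},
higher conditional symmetries~\cite{FL,Zh}, functional separation of variables~\cite{DV} and invariant subspaces~\cite{GS}.
For~\eqref{eq} they are known to succeed at special exponents; see, e.g., \cite{AH,CM,GS}.
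Classification results in this area usually fix an ansatz or the order of a constraint, so they leave open what a more elaborate method could produce.
Some restriction is necessary, because every solution satisfies some differential constraint (cf.\ the no-go theorems in~\cite{KP}).
We only require that the solution, or the constraint, can be written by means of functions of one variable. These functions are arbitrary.
Our result is that all solutions of~\eqref{eq} obtained in this way are Lie invariant.
All the other analytic solutions are differentially transcendental.

The closest results known to us concern ordinary differential equations.
Gasull and Giacomini~\cite{GG} determined the algebraic travelling fronts of the Fisher equation,
and Demina~\cite{Dem} developed a Puiseux series method for invariant algebraic curves.
Nishioka and Umemura~\cite{Nis,Ume} proved the irreducibility of the first Painlev\'e equation.
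We know of no earlier description of all differentially algebraic solutions of a nonlinear diffusion equation.
The idea that rich branching of solutions obstructs integrability is well established for ordinary differential equations \cite{Zig,KC,CL},
and we apply it here to an infinite-dimensional space of solutions.

The main theorem is stated in Section~\ref{SecMain} and reduced there to differentially algebraic solutions.
Section~\ref{SecVar} introduces hodograph variables and three kinds of complex singularities, and Section~\ref{SecLocal} gives their local theory.
The central argument is in Section~\ref{SecClass}.
Winding around a singularity shows that a constraint survives a change of the coefficient of~$u^m$.
A large coefficient brings a second singularity close to the first one, and passing to it again preserves the constraint.
These operations generate infinitely many independent deformations unless the solution is Lie invariant.
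In Section~\ref{SecExist} we prove that every solution depending on~$x$ has a singularity of one of the three kinds.

\section{Basic definitions and the main statement}\label{SecMain}

All functions are local and analytic, and they may be complex-valued.
Solutions of~\eqref{eq} are nonvanishing, with a fixed branch of $\ln u$. We write $u_k=\p_x^ku$.

\begin{definition}
A solution $u$ is \emph{differentially algebraic} if it satisfies $P(t,x,u,u_1,\dots,u_k)=0$ for some $k$ and some nonzero polynomial~$P$ with complex coefficients.
\end{definition}

\begin{definition}\label{DefRepr}
A germ $G(\xi)$, $\xi=(\xi_1,\dots,\xi_s)$, is \emph{representable} if $G=w_1$, where the germs $w_1(\xi),\dots,w_N(\xi)$ solve a system
\begin{equation}\label{repr}
P_i\bigl(\xi,w_1,\dots,w_N,F_1(w_1),\dots,F_N(w_N)\bigr)=0,\qquad i=1,\dots,N.
\end{equation}
Here the $P_i$ are polynomials, the $F_j$ are arbitrary analytic functions of one variable,
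and the Jacobian of the left-hand sides with respect to $(w_1,\dots,w_N)$ does not vanish.
\end{definition}

Triangular systems~\eqref{repr} give all finite compositions of arithmetic operations and functions of one variable.
General systems add the functions that such compositions define implicitly.

\begin{theorem}\label{Main}
Let \eqref{cond} hold, and let $u$ be an analytic solution of~\eqref{eq} on a connected open set. The following properties are equivalent.
\begin{enumerate}\itemsep0pt
\item[\rm(a)] The solution $u$ is invariant under a nonzero operator from~$\mathfrak g$.
\item[\rm(b)] The solution $u$ is differentially algebraic.
\item[\rm(c)] Near some point, $u$ satisfies a constraint $u_k=G(t,x,u,\dots,u_{k-1})$ with $k\ge0$ and $G$ representable.
\item[\rm(d)] Near some point, $u$ is a representable function of $(t,x)$.
\end{enumerate}
\end{theorem}

Up to translations, the solutions with property~(a) are those in Table~1.
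Hence (a) implies~(d), and (d) is the case $k=0$ of~(c).

\begin{center}\small\renewcommand{\arraystretch}{1.5}
\textbf{Table 1.} Lie reductions of~\eqref{eq}; $c$ is a constant and $\chi=\frac{m-n-1}{2(m-1)}$\\[1ex]
\begin{tabular}{|c|c|l|}\hline
$u$&$\omega$&\hfil Reduced ODE\\\hline
$F(\omega)$&$t$&$F'=\pm F^m$\\
$F(\omega)$&$x-ct$&$(F^nF')'+cF'\pm F^m=0$\\
$t^{-1/(m-1)}F(\omega)$&$xt^{-\chi}$&$(F^nF')'+\chi\omega F'+\frac{F}{m-1}\pm F^m=0$\\\hline
\end{tabular}
\end{center}

The next proof counts derivatives, in the spirit of Ostrowski~\cite{Ost}, by means of K\"ahler differentials~\cite{Joh}.
A related property of the heat operator appears in~\cite{CS}.

\begin{lemma}\label{LemRepr}
Property {\rm(c)} implies property {\rm(b)}.
\end{lemma}

\begin{proof}
Evaluate the functions in~\eqref{repr} at $\xi=(t,x,u,\dots,u_{k-1})$.
Let $K$ be the field generated over $\CC(t,x)$ by $u^n$, $u^m$ and all $u_i$, $w_j$, $F_j^{(l)}(w_j)$. It is closed under $\p_t$ and~$\p_x$.
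The ring $\mathcal D=K[\p_t,\p_x]$ acts on the differentials $\Omega_{K/\CC(t,x)}$ by $\p(f\,dg)=\p f\,dg+f\,d\p g$.
The two forms $d(u^s)/u^s-s\,du/u$, $s=n,m$, are annihilated by $\p_t$ and~$\p_x$. Let $\Omega$ be the quotient by their span.

Suppose that the $du_i$ are linearly dependent in~$\Omega$. Applying $\p_x$, we see that they span a finite-dimensional space.
Then the $u_i$ are algebraically dependent over $\CC(t,x)$, which is~(b).

Suppose that they are independent, and let $\mathcal N$ be their span.
In $\Omega$ we have $\p_t\,du=u^n du_2+\cdots$.
Thus $\mathcal N$ is a $\mathcal D$-module, in which $\p_x$ raises the index of the highest $du_i$ by~1 and $\p_t$ raises it by~2.
Therefore the derivatives of order at most~$s$ of any nonzero element of~$\mathcal N$ span a space of dimension at least $2s+1$.

Put $\theta_j=dF_j(w_j)-F_j'(w_j)\,dw_j$. Then $\p\theta_j=(\p w_j)\bigl(dF_j'(w_j)-F_j''(w_j)\,dw_j\bigr)$ for $\p=\p_t,\p_x$.
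So a nonzero first-order operator annihilates~$\theta_j$, and the derivatives of $\theta_j$ of order at most~$s$ span a space of dimension at most $s+1$.
Let $\mathcal M_j=\sum_{i\le j}\mathcal D\theta_i$ and $\mathcal M_0=0$.
The differentials of equations~\eqref{repr} show that $du_k=dw_1$ lies in $\langle du,\dots,du_{k-1}\rangle+\mathcal M_N$. Hence $\mathcal N\cap\mathcal M_N\ne0$.
Take the least $j$ for which $\mathcal N\cap\mathcal M_j$ contains an element $\omega\ne0$.
Then $\mathcal D\omega$ embeds in $\mathcal M_j/\mathcal M_{j-1}$, and the image of~$\omega$ is obtained from $\theta_j$ by an operator of some order~$s_0$.
This gives $2s+1\le s+s_0+1$ for all~$s$, a contradiction.
\end{proof}

It remains to prove that (b) implies~(a). We may assume that $u_x\not\equiv0$.

\section{Equivalence transformations and choice of variables}\label{SecVar}

Put $\vp=u^{n+1}=e^z$, $\alpha=n/(n+1)$, $\beta=(m-n-1)/(n+1)$ and $b=\beta+2$. Conditions~\eqref{cond} become
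\begin{equation}\label{cond2}
\alpha<1,\qquad\alpha\ne0,\qquad\beta>0,\qquad\beta+2\alpha>0,\qquad\beta\notin\QQ+\QQ\alpha .
\end{equation}
After a complex rescaling of $t$ and $x$, equation~\eqref{eq} reads
\begin{equation}\label{eqz}
Pz_t=z_{xx}+z_x^2-Q,\qquad P=e^{-\alpha z},\quad Q=e^{\beta z}.
\end{equation}
Where $z_x\ne0$, we take $(t,\vp)$ as independent variables, with $\vp$ on the Riemann surface of $\ln\vp$.
The unknowns are the flux $p=\vp_x$ and the velocity $\sigma=-\vp_t/\vp_x$ of level curves. They satisfy
\begin{equation}\label{S}
E_\vp=\mu\vp^{-\alpha}\sigma p,\qquad \sigma_\vp=\ve\,\p_t\frac1p,\qquad p^2=E+\nu\vp^b
\end{equation}
with $(\mu,\ve,\nu)=(-2,1,2/b)$.
We consider the whole class~\eqref{S} with arbitrary complex constants.
Its members with $\mu\ve\nu\ne0$ are mapped to one another by scalings of $t$, $\sigma$ and~$p$. Scalings of~$\vp$ also act in the class.

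The coordinate $x$ is recovered as a primitive $X$ of $\sigma\,dt+\ve\,d\vp/p$. Property~(a) means that the functions
\begin{equation}\label{inv}
1,\qquad X_t,\qquad 2(\alpha+\beta)tX_t-2\vp X_\vp-\beta X
\end{equation}
are linearly dependent over~$\CC$. We then call the solution of~\eqref{S} \emph{invariant}.

\begin{note}\label{NoteFamily}
Linear dependence is expressed by the vanishing of determinants.
Hence, if a family of solutions depends holomorphically on a parameter in a connected domain
and is invariant for a set of values having a limit point in this domain, then all its members are invariant.
\end{note}

\begin{definition}
A solution of~\eqref{S} is \emph{constrained} if $R(\sigma):=R(\sigma,\sigma_t,\dots,\p_t^N\sigma)\equiv0$ for a nonzero polynomial~$R$ with constant coefficients.
\end{definition}

A differentially algebraic solution is constrained.
Indeed, the field generated by $t$, $x$, $u^n$, $u^m$ and all $u_i$ then has finite transcendence degree over~$\CC$.
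It contains $\sigma$ and is closed under $\p_t+\sigma\p_x$, which is the $t$-derivative at fixed~$\vp$.
The properties of being invariant and of being constrained are both preserved by analytic continuation and by the above scalings.

\begin{definition}
Let a solution of~\eqref{S} be holomorphic for $t$ in a disc and $\vp$ on an end of a ray $\arg\vp={\rm const}$. It has there
\begin{itemize}\itemsep0pt
\item a \emph{zero} if $\vp\to0$ and $\sigma$, $p$, $1/p$ are bounded;
\item a \emph{pole} if $\vp\to\infty$, $\nu\ne0$, $\sigma$ is bounded and $|E|\le\frac12|\nu\vp^b|$;
\item a \emph{front} if $\alpha>0$, $\vp\to0$ and $\sigma$, $W$, $1/W$ are bounded, where $W=p\vp^{\alpha-1}$.
\end{itemize}
A solution \emph{reaches} such a singularity if one of its analytic continuations has it.
\end{definition}

Near a zero we write~\eqref{S} as
\begin{equation}\label{zero}
\vp E_\vp=\eta_1\sigma p,\quad \vp\sigma_\vp=\eta_2\p_t\frac1p,\quad p^2=E+\eta_3,\qquad
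\eta=(\mu\vp^{1-\alpha},\,\ve\vp,\,\nu\vp^b).
\end{equation}
Near a pole we put $y=\vp^{-\beta/2}$, $p=\sqrt\nu\,\vp^{b/2}w$ and $h=w^2-1$, choosing $\sqrt\nu$ so that $\re w>0$. Then
\begin{equation}\label{pole}
yh_y=rh+\eta_1\sigma w,\quad y\sigma_y=\eta_2\p_t\frac1w,\qquad \eta=(\lambda_1y^a,\,\lambda_2y),
\end{equation}
where $r=2+4/\beta$, $a=1+2\alpha/\beta>0$ and $(\lambda_1,\lambda_2)=-2(\mu,\ve)/(\beta\sqrt\nu)$.
Near a front we put $h=W-k\sigma$ with $k=\mu/(2-2\alpha)$. Then
\begin{equation}\label{front}
\vp h_\vp=(\alpha-1)h+\frac{\eta_1}W-k\eta_2\p_t\frac1W,\quad \vp\sigma_\vp=\eta_2\p_t\frac1W,\qquad
\eta=(\tfrac12b\nu\vp^{\beta+2\alpha},\,\ve\vp^\alpha).
\end{equation}

\begin{note}\label{NoteArith}
By~\eqref{cond2}, the numbers $a$ and $r/a=2b/(\beta+2\alpha)$ are irrational.
For integers $i,j,l$ we have $ia+j+lr=(i+j+2l)+2(i\alpha+2l)/\beta$, and this number determines $i+j+2l$ and $i\alpha+2l$.
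In particular, $r\ne ia+j$ for $i,j\ge0$, since otherwise $i+j=2$ and $i\alpha=2$.
\end{note}

\section{Local description of singularities}\label{SecLocal}

The first two lemmas are variants of the abstract Cauchy--Kovalevskaya theorem~\cite{Nishida} and of known results on Fuchsian equations~\cite{GT,Kic}.
We include proofs of the forms that we need. The disc $|t|<\rho$ is denoted by~$\Delta_\rho$.

\begin{lemma}\label{LemCK}
Consider the system
\[
V(t,s)=V^0(t,s)+\int_0^sK(s,s')\,(AV_t+B)(t,s')\,ds',
\]
where $V^0(t,s)$, $A(t,s,V)$ and $B(t,s,V)$ are continuous, and holomorphic for $t\in\Delta_\rho$, $|V-V^0|<\theta$.
Let the matrix $K$ be continuous for $0<s'\le s$, and let $|K|\le1$, $|V^0|\le M$, $|B|\le M$, $|A|\le M\rho$.
Then for some $S=S(M,\theta)>0$ there is a solution on $\Delta_{\rho/2}\times[0,S]$ with $|V-V^0|\le\theta/2$.
It is locally unique, and it depends continuously on the data and holomorphically on holomorphic parameters.
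\end{lemma}

\begin{proof}
Rescale $t$ so that $\rho=1$, and put $d=\frac34-|t|-s/(4S)$.
On the set $d>0$, $s\le S$ use the norm $\|U\|=\sup(|U|+d^{1/2}|U_t|)$ for $U=V-V^0$.
For $\|U\|\le\theta/2$ the function $AV_t+B$ is $O(d^{-1/2})$, and by Cauchy's estimate its $t$-derivative is $O(d^{-3/2})$.
For two arguments $U$, $\tilde U$ the differences obey the same bounds multiplied by $\|U-\tilde U\|$.
Since $\int_0^sd^{-1/2}ds'\le8S$ and $\int_0^sd^{-3/2}ds'\le8Sd^{-1/2}$, the integral operator is a contraction of this ball for small~$S$.
Any bounded solution lies in such a ball after the domain has been shrunk.
\end{proof}

We apply this lemma along paths in the plane of $x$ or of $\ln\vp$.
By its uniqueness statement and the classical Cauchy--Kovalevskaya theorem, the resulting functions are analytic continuations along these paths.

Systems \eqref{zero}--\eqref{front} have the common form
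\begin{equation}\label{Fuchs}
yV_y=\Lambda V+\sum_{j\ge1}\eta_jF_j(\eta,V,V_t),\qquad \eta_j=\lambda_jy^{a_j},\quad a_j>0,
\end{equation}
with $F_j$ holomorphic and affine in~$V_t$, and $y=\vp$ for zeros and fronts.
The matrix $\Lambda$ equals $0$, ${\rm diag}(r,0)$ and ${\rm diag}(\alpha-1,0)$, respectively.
For poles we add the variable $\eta_0=\lambda_0y^r$ and put $a_0=r$.

\begin{lemma}\label{LemFuchs}
Near a zero, a pole or a front, a solution has the form $V=\mathcal V(t,\eta)$, with $\lambda_0=1$ at a pole.
Here $\mathcal V$ is a convergent power series in~$\eta$, and it solves~\eqref{Fuchs} for all values of the~$\lambda_j$ when $y$ is small.
The series is determined by its constant term $V_0(t)\in\ker\Lambda$ and, at a pole, by the coefficient $H(t)$ of $\eta_0$ in~$h$.
These holomorphic data can be prescribed freely in the domain of the~$F_j$.
\end{lemma}

\begin{proof}
We may take $y>0$. By Cauchy's estimate, $yV_y-\Lambda V=O(y^\delta)$ for small $\delta>0$. So $V$ tends to some $V_0(t)\in\ker\Lambda$.

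For zeros and fronts, $V=V_0+\int_0^y(y/y')^\Lambda\sum\eta_jF_j\,dy'/y'$. The kernel is bounded, and the integrand becomes bounded in the variable $s=y^\delta$.
Lemma~\ref{LemCK} gives a unique solution $V(t,y;\lambda)$, holomorphic in $\lambda$ in any given polydisc.
By uniqueness, $V(t,\vartheta y;\lambda)=V\bigl(t,y;(\vartheta^{a_j}\lambda_j)\bigr)$ for $0<\vartheta\le1$. Hence $V$ is a holomorphic function of $(t,\eta)$.

For poles, the coefficients of a formal solution $\sum V_I(t)\eta^I$ are found recursively by inverting the matrices $\sum_j a_jI_j-\Lambda$.
By Note~\ref{NoteArith} these are invertible except for the constant term and the term~$\eta_0$, where the free data occur.
Let $V^{[N]}$ be the sum of the terms with $\sum a_jI_j\le N$. Choose $\delta\le\min(a,1)$ with $r/\delta\notin\mathbb Z$.
If $V-V^{[N]}=O(y^N)$, then $D=V-V^{[N+\delta]}$ satisfies $yD_y-\Lambda D=O(y^{N+\delta})$ on a smaller disc.
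Integration gives $D=O(y^{N+\delta})$, except at the step with $N<r<N+\delta$, where an extra term $H(t)y^r$ appears in~$h$ and defines~$H$.
Starting from $N=0$, we reach $V=V^{[N]}+y^N\tilde V$ with $N>r$ and $\tilde V$ bounded.
The system for $\tilde V$ has the matrix $\Lambda-N$, whose eigenvalues are negative, and its other terms contain a positive power of~$y$.
The argument given for fronts now applies to~$\tilde V$, with the parameters $\lambda_0,\lambda_1,\lambda_2$.
\end{proof}

The estimates in this proof are uniform for bounded families. So $H$ depends continuously on $\lambda_1$, $\lambda_2$ and on the solution in the supremum norm.

\begin{lemma}\label{LemPers}
Consider a system $V_s=\ve A(s,V)V_t+B(s,V)$ on a compact interval of~$s$, with continuous coefficients that are holomorphic in~$V$ and in some parameters.
Suppose that, for $\ve=0$ and some initial data holomorphic on a disc about~$t_0$, the solution exists on the whole interval at $t=t_0$.
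Then, on a fixed smaller disc, it exists for all small~$\ve$, nearby parameters and uniformly close initial data.
It is continuous in these data, and holomorphic in $\ve$ and the parameters.

This applies to~\eqref{S} along paths on which $p\ne0,\infty$, including paths that begin or end at a zero.
If the unperturbed solution has a pole at the end of the path, then so do the perturbed ones, and $H$ is continuous under the perturbation.
\end{lemma}

\begin{proof}
Choose $M$ and $\theta$ for a neighbourhood of the unperturbed trajectory, and divide the interval into steps of length at most $S(M,\theta)$.
The radius of the disc is halved at each step, and the condition $|\ve A|\le M\rho$ holds at all steps if $\ve$ is small.
Continuous dependence keeps the solution in the chosen neighbourhood.
Near a zero the coefficients of~\eqref{S} are continuous in the variable $s=|\vp|^\delta$ with small $\delta>0$.
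Near a pole we first go to a small~$y_0$ at which $h$ is small.
We then integrate~\eqref{pole} from $y_0$ to~$0$ in one step, using $s=y_0^\delta-y^\delta$ and the kernel ${\rm diag}((y/y')^r,1)$, which is bounded for $y\le y'$.
\end{proof}

For $\ve=0$ and fixed $t$, the velocity $\sigma$ is constant and \eqref{S} is an ordinary differential equation.

\begin{lemma}\label{LemODE}
Let $\ve=0$.
\begin{enumerate}\itemsep0pt
\item[\rm(i)] A solution reaches a zero if $\mu=0$ and $E\ne0$, or if $\nu=0$ and $p-k\sigma\vp^{1-\alpha}\ne0$.
\item[\rm(ii)] If $\nu\ne0$, every solution reaches a pole.
\item[\rm(iii)] If $\mu\nu\sigma\ne0$, a solution having a pole with $H=0$ also reaches a pole with $H\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The quantity assumed to be nonzero is constant. It suffices to go to $\vp=0$ along a path on which $p\ne0$.

(ii) Consider the integral curve of the first equation~\eqref{pole} in the coordinates $(\ln y,w)$.
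It is smooth at $w=0$, where the equation can be solved for $d\ln y/dw$.
Since $|h_y|\le C(1+|h|)$ on compact paths, the solution cannot escape to infinity. So every path in the plane of $\ln y$ lifts to the curve.
The projection is ramified only at the countably many points with $w=0$.
On a ray that avoids their images we have $yh_y=rh+O\bigl(|y|^a(1+|h|)^{1/2}\bigr)$, and hence $h\to0$ as $y\to0$.

(iii) With $\tau=-\lambda_1\sigma y^a/(2a)$ and $\varrho=r/a$ the equation becomes $\tau h_\tau=\varrho h-2\tau w$.
The solutions having a pole with $H=0$ are $w_+(\tau)=1+w_1\tau+w_2\tau^2+w_3\tau^3+\cdots$ and $w_-(\tau)=-w_+(-\tau)$, where
\[
w_1=\frac1{\varrho-1},\qquad w_2=\frac{\varrho}{2(\varrho-1)^2(\varrho-2)},\qquad w_3=\frac{2w_2}{(\varrho-1)(\varrho-3)}\ne0 .
\]
Suppose that $w_+$ reaches no other pole.
By the proof of~(ii), each point of its integral curve over a generic $\tau$ continues along a ray to $w_+$ or to~$w_-$.
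So the curve is a branched covering of $\CC\setminus\{0\}$ of degree at most~2.
The equation shows that $w$ grows at most polynomially, and hence $w$ is algebraic.
A branch $w\sim C\tau^s$ at infinity with $s>1$ would have $2s=\varrho$, but $\varrho$ is irrational.
Thus $w=O(\tau)$, and the sum of the branches is a polynomial of degree at most~1.
This sum is $w_+$ or $w_++w_-$, so its coefficient of $\tau^3$ is $w_3$ or $2w_3$, a contradiction.
\end{proof}

\section{Classification of constrained solutions with singularities}\label{SecClass}

In this section the solutions to be classified have $\mu\ve\nu\ne0$.
We use the following fact repeatedly. If a convergent series in~$\eta$ vanishes for $\eta_j=\lambda_jy^{a_j}$ and all small $y>0$,
then the terms with any given exponent of~$y$ add up to zero.

\begin{proposition}\label{PropZero}
A constrained solution that reaches a zero is invariant.
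\end{proposition}

\begin{proof}
Normalize $\mu=\ve=1$, and fix a polynomial $R$ of order $N$ with $R(\sigma)=0$.
A solution with a zero is determined by its \emph{datum}, the pair of germs $c(t)=\sigma(t,0)$ and $A(t)=p(t,0)\ne0$.
We include a choice of $\ln A$ in the datum and put
\[
\kappa=A^{(\beta+2\alpha)/b},\qquad \gamma=\frac\beta{\beta+2\alpha}>0 .
\]

\emph{Step 1: changing $\nu$.}
By Lemma~\ref{LemFuchs}, $R(\sigma)$ is a power series in $\vp^{1-\alpha}$, $\vp$ and $\nu\vp^b$.
Since $b\notin\QQ+\QQ\alpha$, terms with the same exponent of $\vp$ contain the same power of~$\nu$.
Hence, if the solution with a given datum satisfies $R(\sigma)=0$ for one $\nu\ne0$, then it does so for every~$\nu$.

Let $\mathcal S$ be the set of all data with this property.
Let $\mathcal A$ be the differential algebra generated by $c$, $\kappa$, their derivatives and all real powers of~$\kappa$.
Denote by $I\subset\mathcal A$ the ideal of elements that vanish on~$\mathcal S$.
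Letting $\vp\to0$, we get $R(c)\in I$.

\emph{Step 2: passing to a neighbouring zero.}
Take a datum in $\mathcal S$ at a point~$t_0$, and take $\nu=-s^{-b}$ with small $s>0$.
A scaling of $\vp$ changes the constants to $(\mu,\ve,\nu)=(s^{1-\alpha},s,-1)$.
For the moment regard $\mu$ and $\ve$ as independent small parameters. For $\mu=\ve=0$ we have $p^2=A^2-\vp^b$.
Let $\Gamma$ be the path that runs from $0$ along the ray towards $A(t_0)^{2/b}$, goes once around this point and returns to~$0$.

By Lemma~\ref{LemPers}, the solution continues along $\Gamma$ to a zero with a datum $(\hat c,-\hat A)$.
Here $\hat c$ and $\hat A$ are holomorphic in $(\mu,\ve)$ and reduce to $c$ and $A$ at the origin.
Their Taylor coefficients are found by successive quadratures along~$\Gamma$.
The substitution $\vp=A^{2/b}\xi$ in these quadratures shows that the coefficients are given by fixed elements of~$\mathcal A$. In particular,
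\begin{equation}\label{axes}
\begin{array}{lll}
\mu=0\colon&\quad \hat c=c+C_1\ve\,(\kappa^{-\gamma})',&\quad\hat A=A;\\[1ex]
\ve=0\colon&\quad \hat c=c,&\quad\hat A=A\,\Psi(\mu c/\kappa).
\end{array}
\end{equation}
Here $C_1=2\int_0^1(1-\xi^b)^{-1/2}d\xi\ne0$, and $\Psi$ is a power series with constant coefficients,
$\Psi(0)=1$ and $\Psi'(0)=\int_0^1\xi^{-\alpha}(1-\xi^b)^{1/2}d\xi\ne0$.

For $(\mu,\ve)=(s^{1-\alpha},s)$ the identity $R(\sigma)=0$ persists along~$\Gamma$.
By Step~1, the data $(\hat c,\ln\hat A\pm\pi i)$ belong to~$\mathcal S$.
Letting $s\to0$ shows that the automorphisms of $\mathcal A$ induced by $\ln A\mapsto\ln A\pm\pi i$ preserve~$I$.
Therefore every element of $I$ vanishes at $(\hat c,\ln\hat A)$ as well.

\emph{Step 3: two derivations preserving $I$.}
The substitution $(c,A)\mapsto(\hat c,\hat A)$ defines an automorphism $\mathcal B$ of $\mathcal A[[\mu,\ve]]$.
It commutes with $d/dt$ and is the identity at $\mu=\ve=0$.
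Thus $\ln\mathcal B=\sum\ve^i\mu^jY_{ij}$, where the $Y_{ij}$ are derivations of~$\mathcal A$ commuting with $d/dt$.
By~\eqref{axes}, $Y_{i0}=0$ for $i\ge2$, and
\[
Y_{10}c=C_1(\kappa^{-\gamma})',\qquad Y_{10}\kappa=0,\qquad Y_{0j}c=0,\qquad Y_{0j}\kappa=C_j'\kappa(c/\kappa)^j,
\]
with constants $C_j'$ and $C_1'\ne0$.

Put $(\mu,\ve)=(s^{1-\alpha},s)$. By Step~2, the coefficient of each power of $s$ in $\mathcal B$ preserves~$I$. Hence the same is true for $\ln\mathcal B$.
Since $\alpha\ne0$, the coefficient of $s^{1-\alpha}$ in $\ln\mathcal B$ is $Y_{01}$.
The coefficient of $s$ is $Y_{10}$, to which $Y_{0l}$ is added if $l=1/(1-\alpha)$ is an integer.
So $I$ is preserved by derivations $Y$ and $Z$ with
\[
Yc=0,\quad Y\kappa=c;\qquad Zc=(\kappa^{-\gamma})',\quad Z\kappa=C\kappa(c/\kappa)^l,
\]
where $C$ is a constant, and $C=0$ unless $l$ is an integer.

\emph{Step 4: counting dimensions.}
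The derivations $Z_j=({\rm ad}\,Y)^jZ$ also preserve~$I$. Since $Yc=0$,
\[
Z_jc=(-1)^j\gamma(\gamma+1)\cdots(\gamma+j-1)\,\bigl(\kappa^{-\gamma}(c/\kappa)^j\bigr)'.
\]
Fix a datum in $\mathcal S$ and indices $j_0,\dots,j_N$.
Let $\tilde c$ be the formal series $\exp(s_0Z_{j_0})\cdots\exp(s_NZ_{j_N})c$ in $s_0,\dots,s_N$, evaluated at this datum.
As $R(c)\in I$, we have $R(\tilde c)=0$. So $\tilde c,\tilde c',\dots,\tilde c^{(N)}$ are algebraically dependent over~$\CC$.
Differentiating a relation of least degree shows that their Jacobian with respect to $s_0,\dots,s_N$ vanishes.
At the origin this Jacobian is the Wronskian of $Z_{j_0}c,\dots,Z_{j_N}c$.
Hence the functions $Z_jc$, $j\ge0$, span a space of dimension at most~$N$.

If $c/\kappa$ were not constant, the functions $\kappa^{-\gamma}(c/\kappa)^j$ would be linearly independent,
and their derivatives would span an infinite-dimensional space.
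Thus $c/\kappa$ is constant for every datum in~$\mathcal S$, that is, $(c/\kappa)'\in I$.
Now $Z(c/\kappa)=(\kappa^{-\gamma})'/\kappa-C(c/\kappa)^{l+1}$, and applying $Z$ to $(c/\kappa)'$ gives $(\kappa^{-\gamma-1})''\in I$.
Every datum in $\mathcal S$ therefore has the form
\[
\kappa=(a_0+a_1t)^{-1/(1+\gamma)},\qquad c=a_2\kappa,\qquad a_0,a_1,a_2\in\CC .
\]
If $a_1=0$, it is invariant under translations of~$t$. Otherwise we move the root of $a_0+a_1t$ to the origin. The datum is then invariant under the symmetries
\[
(t,\vp,\sigma,p)\mapsto\bigl(e^{-(\alpha+\beta)s}t,\ e^s\vp,\ e^{(\alpha+\beta/2)s}\sigma,\ e^{bs/2}p\bigr)
\]
of~\eqref{S}, because $1/(1+\gamma)=(\alpha+\beta/2)/(\alpha+\beta)$.
By uniqueness, $(p,\sigma)$ has the same invariance as its datum.
So the corresponding combination of the last two functions in~\eqref{inv} is constant.
\end{proof}

\begin{proposition}\label{PropPole}
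A constrained solution that reaches a pole or a front is invariant.
\end{proposition}

\begin{proof}
In each case we use the series of Lemma~\ref{LemFuchs} and write $c(t)$ for the constant term of~$\sigma$.

1. \emph{A pole with $H\not\equiv0$.} Keep $\lambda_0=1$ and replace $(\lambda_1,\lambda_2)$ by
$(e^{(a-r/2)s}\lambda_1,\,e^{(1-r/2)s}\lambda_2)$.
The term $\eta_1^i\eta_2^j\eta_0^l$ of $R(\sigma)$ is multiplied by
\[
\exp\Bigl(s\bigl[(ia+j+lr)-\tfrac r2(i+j+2l)\bigr]\Bigr).
\]
By Note~\ref{NoteArith}, this factor depends only on the exponent of~$y$. Hence the solution stays constrained for all~$s$.
Since $r/2>\max(a,1)$, both parameters tend to zero as $s\to+\infty$.
The limit solves~\eqref{S} with $(\mu,\ve,\nu)=(0,0,1)$ and $E=H(t)$.
By Lemmas~\ref{LemODE}(i) and~\ref{LemPers}, the solutions with large $s$ reach a zero.
They are invariant by Proposition~\ref{PropZero}, and Note~\ref{NoteFamily} gives invariance for $s=0$.

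2. \emph{A pole with $H\equiv0$.} If $c\equiv0$, then $\sigma\equiv0$ by uniqueness, and the solution is stationary. Let $c(t_0)\ne0$.
The series $R(\sigma)$ involves only $\lambda_1y^a$ and $\lambda_2y$. As $a$ is irrational, it vanishes identically in $\eta_1$ and~$\eta_2$.
So the solution stays constrained when $\lambda_2$ varies.
By Lemmas~\ref{LemODE}(iii) and~\ref{LemPers}, for small $\lambda_2\ne0$ it reaches a pole with $H\not\equiv0$.
Case~1 and Note~\ref{NoteFamily} apply.

3. \emph{A front.} The exponents $\beta+2\alpha$ and $\alpha$ in~\eqref{front} are linearly independent over~$\QQ$.
So the solution stays constrained when $\ve$ varies.
By Lemmas~\ref{LemODE}(ii) and~\ref{LemPers}, for small $\ve\ne0$ it reaches a pole.
Cases~1 and~2 and Note~\ref{NoteFamily} finish the proof.
\end{proof}

\section{Existence of singularities}\label{SecExist}

The following statement holds for all analytic solutions, constrained or not.
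Its proof is modelled on Zerner's continuation theorem for linear equations~\cite{Zer}.

\begin{proposition}\label{PropExist}
Every solution of~\eqref{eqz} with $z_x\not\equiv0$ reaches a zero, a pole or a front.
\end{proposition}

Throughout the section we assume that $z$ is a solution reaching none of them, and we denote all its continuations by~$z$.
The symbol $\lesssim$ hides constants independent of~$\delta$.

If $z$ is holomorphic in a ball of radius $\delta\le1$, then
\begin{equation}\label{upper}
|Q|\lesssim\delta^{-2}\quad\mbox{at the centre.}
\end{equation}
To see this, maximize $|Q|d^2$ over the concentric ball of radius $\delta/2$, where $d$ is the distance to the boundary of the latter ball.
Within the distance $d/2$ from a maximum point, $\re z$ exceeds its value at this point by at most a constant.
The Borel--Carath\'eodory inequality and~\eqref{eqz} give $|Q|\lesssim d^{-2}+|P|d^{-1}$ there.
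Moreover, $|P|\le|Q|^{1/2}$ when $|Q|\ge1$, because $-\alpha/\beta<1/2$. Thus $|Q|d^2\lesssim1$, which proves~\eqref{upper}.

Fix $c\in\CC$ and $\theta>0$, and put $T=\p_t+c\p_x$. For small $\delta$, call $(t_1,x_1)$ a \emph{$\delta$-point} if $z$ is holomorphic in the polydisc
\[
|t-t_1|<\theta\sqrt\delta,\qquad |x-x_1-c(t-t_1)|<\theta\delta .
\]
By~\eqref{upper}, for a large constant $C$ the pluriharmonic function $\beta^{-1}\ln(C/\delta^2)-\re z$ is at least~1 in the polydisc with half these radii.
Let $L$ be its value at the centre. In the polydisc with a quarter of the radii we then have
\begin{equation}\label{est}
|z_t|+|z_x|\lesssim\frac L\delta,\qquad |z_{xx}|\lesssim\frac L{\delta^2},\qquad |Tz|\lesssim\frac L{\delta^{1/2}},\qquad |Tz_x|\lesssim\frac L{\delta^{3/2}} .
\end{equation}
If $\alpha<0$, then \eqref{upper} also gives $\delta|P|\lesssim\delta^{1+2\alpha/\beta}\to0$.

\begin{lemma}\label{LemScale}
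Consider a sequence of $\delta$-points with $\delta\to0$, $L\lesssim\ln^2\delta$ and $\delta P\to0$.
For some of its terms $(t_1,x_1)$, the germ of $z$ extends to a neighbourhood of the disc $t=t_1$, $|x-x_1|\le2\delta$.
\end{lemma}

\begin{proof}
Let $P_1$, $Q_1$, $z_1$ be the values at $(t_1,x_1)$, and let $\vartheta=\delta^{-1}+|z_x(t_1,x_1)|+|Q_1|^{1/2}$.
The function $Z(\tau,\xi)=z(t_1+\delta\tau,\,x_1+c\delta\tau+\xi/\vartheta)-z_1$ satisfies
\[
Z_{\xi\xi}+Z_\xi^2-\frac{Q_1}{\vartheta^2}e^{\beta Z}=e^{-\alpha Z}\Bigl(\frac{P_1}{\delta\vartheta^2}Z_\tau-\frac{cP_1}\vartheta Z_\xi\Bigr).
\]
Both coefficients on the right tend to zero.
By~\eqref{est}, the data $(Z,Z_\xi)$ on $\xi=0$, $|\tau|<1$ differ from constants by $O(L\sqrt\delta)$.
Along a subsequence they converge to $(0,Z_1)$, and $Q_1/\vartheta^2\to Q_0$.

If $Z_1=Q_0=0$, then $\vartheta\delta\to1$ and the limit solution is $Z\equiv0$. Lemma~\ref{LemPers} continues $Z$ to $|\xi|\le3$, as required.

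Otherwise the limit is a nonconstant function of~$\xi$. Near a point where its derivative is nonzero, use $e^Z$ as the independent variable,
with the unknowns $e^ZZ_\xi$ and $P_1\sigma/\vartheta$.
They satisfy~\eqref{S} with the constants $\bigl(-2,\,P_1/(\delta\vartheta^2),\,2Q_1/(b\vartheta^2)\bigr)$, and the second unknown tends to zero.
By Lemma~\ref{LemODE}, the limit reaches a pole if $Q_0\ne0$ and a zero if $Q_0=0$.
By Lemma~\ref{LemPers} so does~$z$, contrary to our assumption.
\end{proof}

\begin{lemma}\label{LemBoundary}
Let $z$ be holomorphic on one side of a smooth real hypersurface.
Suppose that the complex tangent line at a point of the hypersurface is parallel to neither coordinate axis.
Then $z$ extends to a neighbourhood of this point.
\end{lemma}

\begin{proof}
Move the point to the origin, and write the complex tangent as $x=ct$ with $c\ne0$.
For a suitable complex number $\omega$ with $|\omega|=1$ and a suitable~$\theta$, both $(0,\omega\delta)$ and $(-\omega\delta/c,0)$ are $\delta$-points for all small~$\delta$.
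It suffices to apply Lemma~\ref{LemScale} to a sequence of the points $(0,\omega\delta)$.

Let $\alpha<0$. Then $\delta P\to0$, and \eqref{eqz} and \eqref{est} give $|z_x|^2\lesssim L/\delta^2$.
Along the points $(0,\omega\delta)$ we get $|dL/d\delta|\lesssim\sqrt L/\delta$. So $L\lesssim\ln^2\delta$, and Lemma~\ref{LemScale} applies.

Let $\alpha>0$. Along the points $(-\omega\delta/c,0)$ we have $|P_t|=\alpha|Pz_t|\lesssim L^2/\delta^2$ and $L\lesssim\ln Y$, where $Y=|P|+1/\delta$.
Integrating $|dY/d\delta|\lesssim\delta^{-2}\ln^2Y$ gives
\[
|P|\lesssim\delta^{-1}\ln^2\delta,\qquad L\lesssim|\ln\delta| .
\]
By the estimate for $Tz$, the same bounds hold at $(0,\omega\delta)$.
If $\liminf\delta|P|=0$ at these points, Lemma~\ref{LemScale} applies. We show that the remaining case,
\begin{equation}\label{between}
\delta/\ln^2\delta\lesssim|\vp|^\alpha\lesssim\delta\quad\mbox{at}\quad(0,\omega\delta),
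\end{equation}
is impossible.

The function $J=\vp_x+c\vp^{1-\alpha}/(1-\alpha)$ satisfies $J_x=\vp^{1-\alpha}(Tz+\vp^{\alpha+\beta})$. Since $(1-\alpha)/\alpha=1/n$, we obtain
$J=J_0+O(\delta^{1/n+1/2}|\ln\delta|)$ at $(0,\omega\delta)$, with a constant~$J_0$.
If $J_0\ne0$, then $|\vp|$ is comparable to~$\delta$, which contradicts~\eqref{between}.
So $J=o(\vp^{1-\alpha})$, and $W\to-c/(1-\alpha)$. As $(\vp^\alpha)_x=\alpha W$, both $|\vp|^\alpha$ and $1/|z_x|$ are comparable to~$\delta$.

Let $\vp_0=\vp(0,\omega\delta)$. By~\eqref{est} and Rouch\'e's theorem, the level curve $\vp=\vp_0$ is a graph over $|t|<\delta^{2/3}$,
on which $x-ct=\omega\delta+O(\delta^{7/6}|\ln\delta|)$.
On this curve $\sigma=c-Tz/z_x\to c$ and $W\to-c/(1-\alpha)$ uniformly as $\delta\to0$.
Thus the variable $h$ of~\eqref{front} tends to zero there.

Fix $\theta_0>0$ small in comparison with $|c|$, and put
\[
\vp_j=2^{-j}\vp_0,\qquad \rho_j=\tfrac12\delta^{2/3}(1+2^{-j\alpha/2}),\qquad \tau_j=\delta^{5/6}2^{-j\alpha/2}.
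\]
We claim that, for small $\delta$, the solution continues along the ray to $\vp=\vp_j$ on~$\Delta_{\rho_j}$, with $|h|\le\theta_0$ and $|\sigma-c|\le\theta_0$.
Assume this up to the index~$j$, and take $t_1\in\Delta_{\rho_{j+1}}$.
Measure $t-t_1$, $\vp$ and $p$ in the units $\tau_j$, $\vp_j$ and $\vp_j^{1-\alpha}$. The constants of~\eqref{S} become
\[
\mu=-2,\qquad \ve_j=\vp_j^\alpha/\tau_j=O(\delta^{1/6}2^{-j\alpha/2}),\qquad \nu_j=2\vp_j^{\beta+2\alpha}/b .
\]
By Cauchy's estimate, the data on the rescaled unit disc differ from constants by $O(\delta^{1/6})$.
Then $h(t_1,\vp_j)\to0$ as $\delta\to0$, uniformly in $j$ and~$t_1$.
Indeed, otherwise a subsequence of these problems would converge to one with $\ve=\nu=0$ and $p-k\sigma\vp^{1-\alpha}\ne0$,
and $z$ would reach a zero by Lemmas~\ref{LemODE}(i) and~\ref{LemPers}.
So the data are close to those of a solution with $\ve=\nu=0$ and $h\equiv0$.
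Lemma~\ref{LemPers} continues the solution to $\vp_{j+1}$ with $|h|\le\theta_0$, and $\sigma$ changes by $O(\ve_j)$.
Since $\sum|\ve_j|=O(\delta^{1/6})$, the claim follows.
It means that $z$ reaches a front, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropExist}]
Let $z$ be holomorphic in $\Delta_\rho\times\{|x|<\rho\}$, with $z_x(0,0)\ne0$.
Let $d$ be the supremum of the radii $d'$ such that $z$ extends to a neighbourhood of the disc $t=0$, $|x|\le d'$.
We first show that $z$ extends to $\Delta_\rho\times\{|x|<d\}$.

Take $\rho'<\rho$ and $d'<d$. The sets $|t/\rho'|^s+|x/d'|^s\le1$ increase with $s>0$.
For small $s$ they lie in the domain of convergence of the Taylor series of~$z$.
Suppose that one of them is the first to meet the boundary of this domain.
It does so along a torus $|t|={\rm const}$, $|x|={\rm const}$ with $tx\ne0$.
By Lemma~\ref{LemBoundary}, $z$ extends to a neighbourhood of this torus. Then the Taylor series converges there, a contradiction.
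So the series converges in $\Delta_{\rho'}\times\{|x|<d'\}$, as claimed.

Now re-expand $z$ repeatedly at points $(0,x)$. By the same argument, each germ obtained in this way extends to the product of~$\Delta_\rho$ and an $x$-disc of its own radius~$d$.
We study $p=\vp_x$ at the centres of these germs.

We claim that $p\to0$ as $d\to0$. Suppose that $|p|\gtrsim1$ along a sequence with $\delta=d\to0$. The centres are $\delta$-points with $c=0$.
By~\eqref{est}, $1\lesssim|\vp|L/\delta$, while $|\vp|\lesssim\delta^{-2/\beta}e^{-L}$.
Hence $L\lesssim|\ln\delta|$ and $|\vp|\gtrsim\delta/|\ln\delta|$. As $\alpha<1$, it follows that $\delta P\to0$ also when $\alpha>0$.
Lemma~\ref{LemScale} now contradicts the definition of~$d$.

Where $d$ is bounded below, $\vp$ and $p$ are bounded by~\eqref{upper} and Cauchy's estimate.
Therefore $M=\sup|p|$ is finite and positive. Moreover, there are $d_0>0$ and $C$ such that $|p|\ge M/2$ implies $d\ge d_0$ and $|\vp|\le C$.
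Choose a germ at which $|p|$ is close to~$M$.
By the Schwarz lemma, $p$ is almost constant on the disc of radius $d_0/2$ about its centre.
This step can be repeated any prescribed number of times if the initial value of $|p|$ is close enough to~$M$.
Thus $p$ stays almost constant along a straight segment of any prescribed length.
Then $\vp$ changes along the segment by more than $2C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The implications (a)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(b) were established in Section~\ref{SecMain}.
Let $u$ be differentially algebraic. If $u_x\equiv0$, it is invariant under~$\p_x$.
Otherwise it gives a constrained solution of~\eqref{S}, which reaches a zero, a pole or a front by Proposition~\ref{PropExist}.
It is invariant by Propositions~\ref{PropZero} and~\ref{PropPole}.
If $u$ is real, the real and imaginary parts of the symmetry operator both leave it invariant, so the operator can be chosen real.
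\end{proof}

\section{Conclusion}

Under conditions~\eqref{cond}, Table~1 contains every solution of~\eqref{eq} that can be written in terms of functions of one variable.
This covers generalized and functional separation of variables with any number of terms, as well as implicit and parametric formulas.
It also covers the solutions associated with nonclassical or higher conditional symmetries whose constraints have the form in Theorem~\ref{Main}(c).
The equivalence of (a) and (d) carries over to the variable coefficient equations that are mapped to~\eqref{eq} by the equivalence transformations of~\cite{VJPS},
since these transformations involve only functions of one variable.

The theorem does not hold for all exponents.
Non-Lie solutions exist for $m=n+1$ and $m=1-n$~\cite{GS}, and for $(n,m)=(0,3)$~\cite{CM}. In all these cases $m\in\QQ+\QQ n$.
We have not determined which other exponents on the lines $m\in\QQ+\QQ n$ are exceptional. In particular, the theorem says nothing about rational~$m$.
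The cases $n=0$, $n\le-1$ and $m\le1+|n|$ are also not treated here.

\end{document}
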